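\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{{\Q_p}}
\newcommand{\Zp}{{\Z_p}}
\newcommand{\ZpG}{{\Z_p[G]}}
\newcommand{\p}{\mathfrak p}
\newcommand{\bp}{\breve{\mathfrak p}}
\newcommand{\bN}{\breve N}
\newcommand{\oo}{\mathcal O}
\newcommand{\calK}{\mathcal K}
\newcommand{\calE}{\mathcal E}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\rhonr}{\rho^{\mathrm{nr}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Bcris}{B_{\mathrm{cris}}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\Dpst}{D_{\mathrm{pst}}}
\newcommand{\Ucris}{U_{\mathrm{cris}}}
\newcommand{\CEP}{C_{EP}^{na}(N/K,V)}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
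\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}

\title{A short proof of the theorems of Bley and Cobbe on the epsilon constant conjecture for unramified twists of $\Z_p^r(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a finite Galois extension $N/K$ of $p$-adic fields and a twist $T$ of $\Z_p^r(1)$ by an unramified representation of $G_\Qp$ such that $H^2(N,T)$ is finite. Bley and Cobbe proved the equivariant local $\epsilon$-constant conjecture for $T$ when $N/K$ is tame, and for a family of weakly ramified abelian extensions. We give a short proof of both results. In the weakly ramified case one equivariant homomorphism, from the maximal ideal onto the principal units over the maximal unramified extension, replaces their explicit resolutions. Their coprimality conditions and their conditions on the twist modulo $p$ turn out to be unnecessary.
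\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$, a finite extension $K/\Qp$ and a finite Galois extension $N/K$ with group $G$. For a de Rham representation $V$ of $G_K$ with stable lattice $T$, the conjecture $\CEP$ expresses a refined Euler characteristic of the complex of $\ZpG$-modules $R\Gamma(N,T)$ in terms of $\epsilon$-constants. Its origins are described in \cite{BenBer,IV,BC2}.

Throughout, $\rhonr\colon G_\Qp\to\Gl_r(\Zp)$ is an unramified representation, $T=\Z_p^r(1)(\rhonr)$ and $V=\Qp\otimes T$. Writing $F_N$ for the arithmetic Frobenius of $N$, we work under

\medskip
\noindent{\bf Hypothesis (F):} $\det(\rhonr(F_N)-1)\ne0$.
\medskip

For $\Zp(1)$ itself the conjecture was proved by Breuning \cite{Breuning} for tame extensions, and by Bley and Cobbe \cite{BC1} for certain extensions which are weakly ramified, that is, which have trivial second ramification group. These results were carried over to twists of dimension one by Izychev and Venjakob \cite{IV} and by Bley and Cobbe \cite{BC2}, respectively. Arbitrary $r$ was treated by Bley and Cobbe in \cite{BC3}, building on \cite{Cobbe}. We give a short proof of the main results of \cite{BC3} in the following form.

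\begin{thm}\label{thm tame}
If $N/K$ is tame and (F) holds, then $\CEP$ is true.
\end{thm}

\begin{thm}\label{thm weak}
Suppose that $p$ is odd, that $K/\Qp$ is unramified, and that $N/K$ is abelian, weakly and wildly ramified, with cyclic ramification group. If (F) holds, then $\CEP$ is true.
\end{thm}

\begin{remarks}\label{rem}
(a) Theorem \ref{thm tame} is \cite[Thm.~1.1]{BC3}. Theorem \ref{thm weak} is stronger than \cite[Thm.~1.3]{BC3}, which also requires that $[K:\Qp]$ be prime to the inertia degree of $N/K$ and that $\rhonr(F_N)$ satisfy one of three further conditions.

(b) In Theorem \ref{thm weak} the ramification groups satisfy $|G_0|=|G_1|=p$ and $G_2=1$. Indeed, $G_1$ is cyclic and killed by $p$, and the conjugation action of $G_0/G_1$ on $G_1/G_2$ is both faithful and trivial \cite[IV, \S2]{Serre}.
\end{remarks}

The geometric application given in \cite{BC3} improves in the same way.

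\begin{thm}\label{thm geom}
Let $\hat A$ be the formal group of an abelian variety $A/\Qp$ with good ordinary reduction. Then $\CEP$ is true for $V=\Qp\otimes T_p\hat A$ and all extensions $N/K$ as in Theorem \ref{thm tame} or \ref{thm weak}.
\end{thm}

The conjecture is a statement over the ring $W$ of Witt vectors of $\overline{\mathbb F}_p$, and we work over $W$ from the start. The main new ingredient is an exact sequence
\[
0\lra P\lra W\otimes\p_N\lra X\lra P\lra0
\]
in the weakly ramified case (Lemma \ref{key}). Here $X$ is the $p$-completion of $(W\otimes N)^\times$ and $P$ is a permutation module of finite rank. The two copies of $P$ cancel in the Euler characteristic, whatever the twist. This replaces the resolutions and the case distinctions of \cite[Sec.~6.5]{BC3}; formal groups and changes of field are not needed. Moreover, over $W$ the comparison of resolvents with Gauss sums takes place in the group ring of the cyclic inertia group. There we can do it directly, where \cite{BC3} appeals to theorems of Taylor \cite[Thm.~31]{Froehlich} and of Pickett and Vinatier \cite{PV}.

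Several parts of the argument come from earlier work. The division into a cohomological, a crystalline and an $\epsilon$-term is that of \cite{Breuning,IV,BC2,BC3}, and our Sections \ref{sec cris} and \ref{sec eps} are condensed versions of calculations found there. The complex of Section \ref{sec coh} is a variant of those in \cite{BC2,Cobbe}, which go back to Serre's description of the fundamental class; we obtain it by the Hochschild--Serre argument used for $H^1$ in \cite{IV}. The filtration argument in the tame case is also that of \cite{Breuning,IV,BC3}. The congruences in Lemma \ref{uniformizer} are close to those of \cite[V, \S3]{Serre} and \cite[Sec.~3.2]{BC1}. Nickel \cite{Nickel} uses unramified towers in a different, Iwasawa theoretic way.

\medskip
{\bf Notations: }Unadorned tensor products are over $\Zp$. We write $\varphi$ for the arithmetic Frobenius of $\Qp$, and put $u=\rhonr(\varphi)$ and $Z=\Z_p^r(\rhonr)$. For a $\ZpG$-module $M$ we put $\breve M=W\otimes M$, with $\varphi$ acting on $W$ and $G$ on $M$. Let $E\subseteq\BdR$ be the algebraic closure of $W[1/p]$. Its valuation $v$ satisfies $v(p)=1$, and its Galois group over $W[1/p]$ is the inertia group $J$ of $G_\Qp$. Characters take values in $E$, and $V_\chi$ is a representation with character $\chi$. We fix a generator $\xi=(\xi_n)$ of $\Zp(1)$, with associated period $t\in\BdR$ and additive character $\psi$ of $\Qp$, $\psi(p^{-n})=\xi_n$.

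Let $m=[K:\Qp]$, let $q=p^f$ be the order of the residue field of $K$, and let $\p_K^s$ be the different of $K/\Qp$. Let $\p$ be the maximal ideal of $\oo_N$, and $N_1/\Qp$ the maximal unramified subextension of $N/\Qp$, of degree $d_N$. Let $I\subseteq G$ be the inertia group, $e_I$ its idempotent, $L=N^I$, and $F\in G$ a lift of the Frobenius of $L/K$. Reciprocity maps $\rec$ send uniformizers to arithmetic Frobenius elements.

The \emph{tame case} and the \emph{weak case} are the situations of Theorems \ref{thm tame} and \ref{thm weak}. We put $c=1$ in the first and $c=2$ in the second. In the weak case $L=N_1$, and we choose $F=\rec(p)$.

\subsection{Plan of the manuscript}

Section \ref{sec conj} states the conjecture, and Section \ref{sec coh} describes $R\Gamma(N,T)$. Each of Sections \ref{sec cris} to \ref{sec res} proves one identity in a relative $K$-group. These four identities are added up in Section \ref{sec proof}. From \cite{IV,BC2,BC3} we use only the formulation of the conjecture.

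\section{The shape of the conjecture}\label{sec conj}

All classes will be taken in $\calK=K_0(W[G],\BdR[G])$, after extending scalars if necessary. We identify $K_1(\BdR[G])$ with the group of functions $\Irr(G)\to\BdR^\times$, extended multiplicatively to all characters. The class $[M,h]$ of an automorphism $h$ of a module $M$ is then the function
\[
\chi\longmapsto\det(h\mid\Hom_G(V_\chi,M)).
\]
The boundary map $\partial\colon K_1(\BdR[G])\to\calK$ kills automorphisms of finitely generated projective $W[G]$-modules. In particular it kills $\chi\mapsto\det(y\mid V_\chi)$ for $y\in W[G]^\times$. We write $\partial(t)$ for $\partial[\BdR[G],t]$. For $z\in\Qp[G/I]^\times$ we put ${}^*z=ze_I+1-e_I\in\Qp[G]^\times$.

Under (F), the complex $R\Gamma(N,V)$ is acyclic outside degree one and the Bloch--Kato exponential $\exp_V\colon\DdR^N(V)\to H^1(N,V)$ is bijective. Let $\comp_V$ be the comparison isomorphism from $\BdR\otimes\DdR^N(V)$ to $\BdR\otimes\Ind_{N/\Qp}V$. Using the refined Euler characteristic of \cite{BrBu}, one defines
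\begin{align*}
C_{N/K}&=-\chi_{\ZpG,\BdR[G]}\bigl(R\Gamma(N,T)\oplus\Ind_{N/\Qp}T[0],\ \exp_V\circ\comp_V^{-1}\bigr),\\
\Ucris&=\partial[\Dcris^N(V),1-\phi]-\partial[\Dcris^N(V^*(1))^*,1-\phi^*],\\
\epsilon_D(\chi)&=\epsilon\bigl(\Dpst(\Ind_{K/\Qp}(V\otimes V_\chi^*))\bigr).
\end{align*}
Here $\phi$ is the crystalline Frobenius, and $\epsilon$ is Deligne's local constant for $\psi$ and the Haar measure giving $\Zp$ volume one. Conjecture $\CEP$ asserts that
\begin{equation}\label{conj}
\tilde R_{N/K}:=C_{N/K}+\Ucris+rm\,\partial(t)+\partial(\epsilon_D)
\end{equation}
vanishes in $K_0(W[G],W[1/p][G])$; see \cite[Sec.~3.2]{BC2} and \cite[Sec.~8]{BC3}. (The additional term $U_{tw}$ in \cite{BC3} is the class of a unit of $W$, so it is zero here.) Since $W[1/p][G]$ is a product of matrix rings over fields, its $K_1$ embeds in $K_1(\BdR[G])$. Hence $K_0(W[G],W[1/p][G])$ embeds in $\calK$, and it suffices to prove that $\tilde R_{N/K}=0$ in $\calK$.

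\section{\texorpdfstring{The cohomology of $T$}{The cohomology of T}}\label{sec coh}

For a $\ZpG$-module or complex $M$ with an automorphism $\varphi$ we put
\[
\Gamma(M)=\Cone\bigl(1-\varphi\otimes u\colon M\otimes Z\to M\otimes Z\bigr)[-2],
\]
with $G$ acting on $M$ only. The functor $\Gamma$ is exact, and it sends a module to a complex in degrees $1$ and $2$.

Since $Z$ is unramified, $D=(W\otimes Z)^{\varphi\otimes u=1}$ is free of rank $r$ over $\Zp$ and $W\otimes D=W\otimes Z$ (Hilbert's Theorem 90). Tensoring the exact sequence of flat modules $0\to\Zp\to W\xrightarrow{1-\varphi}W\to0$ with $M\otimes D$, we obtain for every $\ZpG$-module $M$ a natural quasi-isomorphism
\begin{equation}\label{additive}
(M\otimes D)[-1]\xrightarrow{\ \sim\ }\Gamma(\breve M).
\end{equation}
Multiplication by $t^{-1}\otimes\xi$ identifies $N\otimes D$ with $\DdR^N(V)$, and $\Delta:=N_1\otimes D$ with $\Dcris^N(V)$.

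Let $\Sigma$ be the set of $\Qp$-embeddings $N\to E$ and $H_N=\Map(\Sigma,\Zp)$. We let $g\in G$ and $\omega\in G_\Qp$ act by $(gh)(\kappa)=h(\kappa g)$ and $(\omega h)(\kappa)=h(\omega^{-1}\kappa)$. Then $H_N$ is free of rank $m$ over $\ZpG$, and $\Ind_{N/\Qp}T=H_N\otimes T$. Let $\iota\colon E\otimes N\to E\otimes H_N$ be the $E$-linear isomorphism with $\iota(x)(\kappa)=\kappa(x)$ for $x\in N$. The map $\comp_V$ is $t^{-1}$ times the tensor product of $\iota$ with the identification $W\otimes D=W\otimes Z$. Thus, for every projective lattice $M\subseteq N$,
\begin{equation}\label{period}
[M\otimes D,\comp_V,\Ind_{N/\Qp}T]=r[M,\iota,H_N]-rm\,\partial(t).
\end{equation}

The algebra $\bN$ is a product of finite extensions of $W[1/p]$, one for each embedding $N_1\to W[1/p]$. The group $I$ acts faithfully on each factor, and $G/I$ permutes the factors freely. Let $P\subseteq\bN_1$ be the $\Zp$-span of the primitive idempotents. Put $U^n=1+\bp^n$ and $X=\varprojlim_n\bN^\times/(\bN^\times)^{p^n}$. The valuations of the factors give an exact sequence
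\begin{equation}\label{val}
0\lra U^1\lra X\lra P\lra0,
\end{equation}
compatible with $G$ and $\varphi$.

\begin{prop}\label{complex}
There is an isomorphism $R\Gamma(N,T)\cong\Gamma(X)$ in the derived category of $\ZpG$-modules. For large $n$, the map $\p^n\otimes D\to H^1(N,V)$ induced by $\exp\colon\bp^n\to X$ and \eqref{additive} is the restriction of $\exp_V$.
\end{prop}

\begin{proof}
Let $C_n$ be the complex of $J$-invariants of the standard resolution of the discrete $G_\Qp$-module $H_N\otimes T/p^n$. Its terms are coinduced torsion modules for $G_\Qp/J=\widehat\Z$. So $1-\varphi$ is surjective on $C_n$, and by Shapiro's lemma its kernel represents $R\Gamma(N,T/p^n)$. The transition maps are surjective on these complexes and on these kernels. Hence $R\Gamma(N,T)\cong\Cone(1-\varphi\mid C)[-1]$, where $C=\varprojlim C_n$.

The group $J$ acts trivially on $Z$ and has cohomological dimension one. By Kummer theory the cohomology of $C_n$ is therefore $\mu_{p^n}(\bN)\otimes Z$ in degree $0$, $\bN^\times/(\bN^\times)^{p^n}\otimes Z$ in degree $1$, and zero elsewhere. Both systems satisfy the Mittag-Leffler condition, and the first has limit zero because $\mu_{p^\infty}(\bN)$ is finite. Truncation now gives quasi-isomorphisms $C\leftarrow\tau_{\le1}C\to(X\otimes Z)[-1]$ which commute with $G$ and $\varphi$. This proves the first assertion, and the resulting injection $H^1(N,T)\to X\otimes Z$ is restriction to $J$.

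The map $\exp_V$ is a connecting homomorphism, so it commutes with restriction to $J$. The second assertion thus reduces to the fact that, for $\Qp(1)$ over a factor of $\bN$, the exponential sends $\log x$ to the Kummer class of the principal unit $x$. This is the calculation of \cite[Ex.~3.10.1]{BK}: if $\tilde x$ is a compatible system of $p$-power roots of $x$, then $t^{-1}\log[\tilde x]\in\Bcris^{\varphi=1}$ is congruent to $t^{-1}\log x$ modulo $\BdR^+$, and its coboundary is the Kummer cocycle.
\end{proof}

\section{\texorpdfstring{Computation of the term $\Ucris$}{Computation of the term Ucris}}\label{sec cris}

Let $\sigma=\varphi\otimes\varphi$ on $\bN_1=W\otimes N_1$. It commutes with $G$ and $\varphi$. It lifts the $p$-th power map of $\breve\oo_{N_1}/p$, and so it fixes $P$ pointwise. Letting $\sigma$ act trivially on $Z$, we get an automorphism of $\Delta\subseteq\bN_1\otimes Z$, and $\phi=p^{-1}\sigma$ on $\Delta$.

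\begin{lemma}\label{P lemma}
The maps $1-\varphi\otimes u$ on $P[1/p]\otimes Z$ and $1-\sigma^{-1}$ on $\Delta$ are bijective, and they have the same class in $K_1(\BdR[G])$.
\end{lemma}

\begin{proof}
Both spaces become $W\otimes N_1\otimes Z$ after tensoring with $W$. The $W$-linear map $\Psi=1\otimes\varphi^{-1}\otimes u$ is the product of $\varphi\otimes1\otimes u$ and $\sigma^{-1}$. It therefore restricts to $\varphi\otimes u$ on the first space and to $\sigma^{-1}$ on the second. Since $\Psi^{d_N}=1\otimes1\otimes\rhonr(F_N)$, the map $1-\Psi$ is bijective by (F).
\end{proof}

We put
\[
\beta=\begin{cases}1-\sigma^{-1}&\text{in the tame case,}\\1-\sigma&\text{in the weak case,}\end{cases}
\qquad
\delta=\partial\Bigl({}^*\bigl(q^{-r}F^{cr}\det(u)^{-cf}\bigr)\Bigr).
\]

\begin{prop}\label{prop cris}
We have $\Ucris=\delta-\partial[\Delta,\beta]$.
\end{prop}

\begin{proof}
The trace pairing $\Delta\times\Dcris^N(V^*(1))\to\Qp$ is perfect and $G$-invariant, and satisfies $(\phi x,\phi y)=p^{-1}(x,y)$. It identifies $\phi^*$ with $\sigma^{-1}$. As $\beta=(-\sigma)^{c-1}(1-\sigma^{-1})$ and $1-\phi=-p^{-1}\sigma(1-p\sigma^{-1})$, we get
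\[
\Ucris+\partial[\Delta,\beta]=\partial\bigl[\Delta,\ p^{-1}(-\sigma)^c(1-p\sigma^{-1})\bigr].
\]
The right hand side is $\partial({}^*z)$, where $z$ is the determinant over $\Qp[G/I]$.

If $b$ generates a normal integral basis of $N_1/\Qp$, then $b,\varphi b,\dots,\varphi^{f-1}b$ is a $\Zp[G/I]$-basis of $\oo_{N_1}$, and $\varphi^fb=Fb$. On $D$ the map $\sigma$ acts as $1\otimes u^{-1}$. So $\oo_{N_1}\otimes D$ is free of rank $rf$ over $\Zp[G/I]$, and $\sigma$ is an automorphism of it with determinant $\pm F^r\det(u)^{-f}$. It follows that
\[
z=q^{-r}\bigl(\pm F^r\det(u)^{-f}\bigr)^c\,w\qquad\text{with }w\in1+p\Zp[G/I].
\]
Since $pe_I\in\ZpG$, both ${}^*w$ and its inverse lie in $\ZpG$. The sign disappears if $c=2$. If $c=1$, then $e_I\in\ZpG$ and ${}^*(-1)\in\ZpG^\times$.
\end{proof}

\section{Computation of epsilon constants}\label{sec eps}

For a character $\chi$ of $G$ we abbreviate $\Ind_{K/\Qp}\chi$ to $\Ind\chi$ and put $\tau(\chi)=\epsilon(\Ind\chi)$. Since $G_{c-1}=I$ and $G_c=1$, the Artin conductor of $\Ind\chi$ has exponent $fn_\chi$, where
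\begin{equation}\label{conductor}
n_\chi=(s+c)\chi(1)-c\dim V_\chi^I.
\end{equation}
We use the following standard properties of local constants; see \cite[\S3]{Tate} and \cite[II]{Martinet}. Note that the reciprocity map of \cite{Tate} is the inverse of ours.
\begin{itemize}
\item[(G1)] $\tau(\chi)\tau(\chi^*)=\det_{\Ind\chi}(\rec(-1))\,p^{fn_\chi}$.
\item[(G2)] $\tau(\chi\lambda)=\lambda(F)^{-n_\chi}\tau(\chi)$ for every linear character $\lambda$ of $G/I$.
\item[(G3)] $\omega(\tau(\omega^{-1}\chi))=\det_{\Ind\chi}(\omega)\,\tau(\chi)$ for $\omega\in J$.
\item[(G4)] If $\chi$ is linear of conductor $\p_K^n$ with $n\ge1$, then
\[
\tau(\chi)=\tau(1)\sum_x\chi(\rec x)\,\psi(\Tr_{K/\Qp}x),
\]
where $x$ runs over the generators of $\p_K^{-s-n}$ modulo $1+\p_K^n$.
\end{itemize}
The $G_\Qp$-representation $\Hom_G(V_\chi,E\otimes H_N)$ is $\Ind\chi^*$. Hence
\begin{equation}\label{det ind}
[E\otimes H_N,\omega^{-1}](\chi)=\det\nolimits_{\Ind\chi}(\omega)\qquad(\omega\in G_\Qp),
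\end{equation}
where $\omega$ acts on $H_N$ only. In particular $\partial$ kills this function of $\chi$.

In analogy with the modified Gauss sums of the tame theory \cite{Froehlich} we put
\[
\tau'(\chi)=\tau(\chi)\det(F\mid V_\chi)^{s+c}\det(qF^{-c}\mid V_\chi^I).
\]
Then $\tau'$ also satisfies (G3). By (G2) and \eqref{conductor} we have $\tau'(\chi\lambda)=\tau'(\chi)$ for all linear characters $\lambda$ of $G/I$.

\begin{prop}\label{prop eps}
We have $\partial(\epsilon_D)=-r\,\partial(\tau')-\delta$.
\end{prop}

\begin{proof}
The Weil group representation defining $\epsilon_D(\chi)$ is the tensor product of $\Ind\chi^*$ and $\Dpst(V)$. The latter is unramified of dimension $r$, and the geometric Frobenius has determinant $\det(\phi\mid\Dcris^{\Qp}(V))=p^{-r}\det(u)^{-1}$ on it. The formula for unramified twists \cite[(3.4.6)]{Tate} and (G1) give
\begin{align*}
\epsilon_D(\chi)&=\tau(\chi^*)^r\bigl(p^r\det(u)\bigr)^{-fn_\chi}\\
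&=\det\nolimits_{\Ind\chi}(\rec(-1))^r\,\tau(\chi)^{-r}\det(u)^{-fn_\chi}.
\end{align*}
By \eqref{conductor} and \eqref{det ind} we get $\partial(\epsilon_D)=-r\,\partial(\tau)+\partial({}^*(\det(u)^{cf}))$. It remains to substitute $\partial(\tau)=\partial(\tau')-\partial({}^*(qF^{-c}))$.
\end{proof}

\section{Computation of the cohomological term}\label{sec C}

This section is devoted to the following identity.

\begin{prop}\label{prop C}
The $\ZpG$-module $\p$ is projective, and
\[
C_{N/K}=r[\p,\iota,H_N]-rm\,\partial(t)+\partial[\Delta,\beta].
\]
\end{prop}

\subsection{Euler characteristics}

For a perfect complex $C$ of $\ZpG$-modules with finite cohomology we put $\langle C\rangle=-\chi_{\ZpG,\BdR[G]}(C,0)$. The definition of the Euler characteristic and its additivity \cite[Thm.~5.7]{BrBu} give two rules, in which $A$ and $B$ are finitely generated projective modules.
\begin{itemize}
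\item[(E1)] The class $\langle C\rangle$ is additive in distinguished triangles. If $C=[A\xrightarrow{h}B]$ lies in degrees $1$ and $2$, then $\langle C\rangle=[A,h,B]$.
\item[(E2)] If $j\colon A[-1]\to R\Gamma(N,T)$ has a cone $C$ with finite cohomology, then
\[
C_{N/K}=[A,\ \comp_V\circ\exp_V^{-1}\circ H^1(j),\ \Ind_{N/\Qp}T]+\langle C\rangle.
\]
\end{itemize}

\begin{lemma}\label{endo}
Let $h$ be an endomorphism of a perfect complex $Q$ which is bijective on each $H^i(Q)[1/p]$. Then
\[
\langle\Cone(h)[-2]\rangle=\sum_i(-1)^i\,\partial\bigl[H^i(Q)[1/p],h\bigr].
\]
\end{lemma}

\begin{proof}
We may assume that $Q$ is a bounded complex of finitely generated projective modules and that $h$ is a chain map. Write $Q[1/p]$ as the sum of its cohomology and a contractible complex, and let $h'$ be the projection onto the latter. For large $n$, the map $p^nh'$ is a null-homotopic endomorphism of $Q$. Moreover $h+p^nh'$ is then bijective on each $Q^i[1/p]$, since the polynomial $\det(h+Yh')$ has leading coefficient $\det(h\mid H^i(Q)[1/p])\ne0$. Replace $h$ by this map and filter $Q$ by degree. By (E1) the left hand side is $\sum_i(-1)^i\partial[Q^i[1/p],h]$, and this alternating sum can be computed on cohomology.
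\end{proof}

\subsection{The tame case}

\begin{proof}[Proof of Proposition \ref{prop C} in the tame case]
As $\oo_N$ contains an element of trace one to $K$, all the ideals $\p^i$ are projective. The module $P$ is free over $\Zp[G/I]$, so it is projective too.

For large $n$ the exponential identifies $\bp^n$ with $U^n$. It induces a morphism $(\p^n\otimes D)[-1]\to\Gamma(X)$ with cone $\Gamma(X/U^n)$. By \eqref{val}, the module $X/U^n$ has a filtration with quotients $P$ and $U^i/U^{i+1}\cong W\otimes\p^i/\p^{i+1}$ for $1\le i<n$. Lemma \ref{P lemma}, \eqref{additive} and (E1) give
\[
\langle\Gamma(P)\rangle=\partial[\Delta,\beta],\qquad
\langle\Gamma(U^i/U^{i+1})\rangle=r[\p^i,\mathrm{id},\p^{i+1}].
\]
By (E2), Proposition \ref{complex} and \eqref{period} we conclude that
\[
C_{N/K}=r[\p^n,\iota,H_N]-rm\,\partial(t)+r[\p,\mathrm{id},\p^n]+\partial[\Delta,\beta].\qedhere
\]
\end{proof}

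\subsection{The weakly ramified case}

Let $a$ be a generator of $I$. By Remark \ref{rem}(b) it has order $p$, and $p\oo_N=\p^p$.

\begin{lemma}\label{uniformizer}
There is a uniformizer $\pi$ of $N$ with the following properties.
\begin{itemize}
\item[(a)] The element $(a-1)^j\pi$ generates $\p^{j+1}$ for $0\le j<p$. In particular $\p$ is free over $\oo_L[I]$ with basis $\pi$.
\item[(b)] The element $\gamma=e_I\pi$ lies in $\oo_K^\times$, and $\pi^p/p\equiv-\gamma\pmod{\p^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $a\in G_1\setminus G_2$, we can scale a uniformizer by a unit of $L$ so that
\begin{equation}\label{normal}
a\pi\equiv\pi+\pi^2\pmod{\p^3},
\end{equation}
and this condition determines $\pi$ modulo $\p^2$. By induction $(a-1)^j\pi\equiv j!\,\pi^{j+1}$ modulo $\p^{j+2}$, which proves (a). From $\sum_ia^i\equiv(a-1)^{p-1}\pmod p$ and Wilson's theorem we get $p\gamma\equiv-\pi^p\pmod{\p^{p+1}}$. As $p$ is odd, the norm $\nu$ of $\pi$ to $L$ satisfies
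\[
\nu\equiv\pi^p\prod_{i=0}^{p-1}(1+i\pi)\equiv\pi^p\pmod{\p^{p+2}}.
\]
So $\nu+p\gamma\in L\cap\p^{p+1}=p^2\oo_L\subseteq\p^{p+2}$. This gives the congruence in (b).

Since $G$ is abelian, every conjugate $g\pi$ satisfies \eqref{normal}, whence $g\pi\equiv\pi$ modulo $\p^2$. Therefore $G$ fixes the residue class of the unit $\gamma$. Multiplying $\pi$ by a suitable element of $1+p\oo_L$ preserves \eqref{normal} and puts $\gamma$ in $K$.
\end{proof}

Define an endomorphism $\Theta$ of $\bN$ by
\[
\Theta(y)=y-\gamma\,\sigma(\gamma^{-1}e_Iy).
\]
It commutes with $\varphi$, and also with $G$ because $\gamma\in K$.

\begin{lemma}\label{key}
There is an exact sequence of $\ZpG$-modules, compatible with $\varphi$,
\[
0\lra P\xrightarrow{\ p\gamma\ }\bp\xrightarrow{\ \calE\ }X\lra P\lra0,
\]
in which $\calE$ has image $U^1$ and $\log\calE(y)=\Theta(y)$.
\end{lemma}

\begin{proof}
Write $y\in\bp$ as $x\pi+(a-1)y'$ with $x\in\breve\oo_L$ and $y'\in\bp$. Then $e_Iy=\gamma x$ and $y\equiv x\pi\pmod{\bp^2}$. Since $p$ is odd, $y^n/n\in\bp^2$ for all $n\ne1,p$. By Lemma \ref{uniformizer}(b),
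\[
\log(1+y)\equiv y+\frac{y^p}p\equiv y+\frac{x^p\pi^p}{p}\equiv y-\gamma\sigma(x)=\Theta(y)\pmod{\bp^2}.
\]
As $2>p/(p-1)$, the logarithm is an isomorphism $U^2\to\bp^2$. So there is a unique $\calE(y)\in(1+y)U^2$ with logarithm $\Theta(y)$. By uniqueness, $\calE\colon\bp\to U^1$ is $\ZpG$-linear and commutes with $\varphi$.

The map $\calE$ induces an isomorphism $\bp/\bp^2\to U^1/U^2$, so its kernel and cokernel are those of $\Theta$ on $\bp^2$. Since $\Theta$ induces the identity on $\bp^2/p\breve\oo_L$, they are also those of $\Theta$ on $p\breve\oo_L$, where $\Theta=\gamma(1-\sigma)\gamma^{-1}$. Now $\breve\oo_L=W\otimes P$ is a product of copies of $W$, on each of which $\sigma$ is the Frobenius. Thus $1-\sigma$ is surjective on it with kernel $P$. We conclude by \eqref{val}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop C} in the weak case]
Because $G/I$ permutes the factors of $\bN$ freely, Lemma \ref{uniformizer}(a) shows that $\bp$ is free over $W[G]$. Hence $\p$ is projective. The multiplicative group of each factor is cohomologically trivial for $I$, its residue field being algebraically closed \cite[X, \S7]{Serre}. So is its $p$-completion, since the kernel $\overline{\mathbb F}_p^\times$ and the cokernel $\Zp/\Z$ of the completion map are uniquely $p$-divisible. Therefore $X$ is cohomologically trivial for $G$.

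Consider $Q=[\bp\xrightarrow{\calE}X]$ in degrees $-1$ and $0$. By Lemma \ref{key}, both of its cohomology modules are isomorphic to $P$, compatibly with $\varphi$. It is a bounded complex of cohomologically trivial modules with finitely generated cohomology, and hence perfect. By Lemma \ref{P lemma} we may apply Lemma \ref{endo} to the endomorphism $1-\varphi\otimes u$ of $Q\otimes Z$. The two terms cancel, so
\[
\langle\Gamma(Q)\rangle=0.
\]
Now $\Gamma(Q)$ is the cone of the morphism $j\colon(\p\otimes D)[-1]\to\Gamma(X)$ induced by $\calE$. By Proposition \ref{complex} we have $\exp_V^{-1}\circ H^1(j)=\Theta$ on $N\otimes D\subseteq\bN\otimes Z$. So (E2) and \eqref{period} give
\[
C_{N/K}=r[\p,\iota,H_N]-rm\,\partial(t)+\partial[N\otimes D,\Theta].
\]
Finally, $\Theta$ is the identity on $(1-e_I)N\otimes D$, and it is conjugate to $1-\sigma=\beta$ on $e_IN\otimes D=\Delta$.
\end{proof}

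\section{Norm resolvents and Galois Gauss sums}\label{sec res}

The last identity is the form over $W$ of the relations between resolvents and Gauss sums found by Fr\"ohlich and Taylor in the tame case \cite{Froehlich} and by Pickett and Vinatier in the weak case \cite{PV}. We prove it directly.

\begin{prop}\label{prop res}
We have $[\p,\iota,H_N]=\partial(\tau')$.
\end{prop}

\begin{proof}
Choose one factor of $\bN$ in each $G$-orbit. Let $\bp_+$ be the product of their maximal ideals, and let $\Sigma_+\subseteq\Sigma$ consist of the embeddings whose $W$-linear extension to $\bN$ factors through one of them. Then $\iota$ is induced from an isomorphism of $E[I]$-modules
\[
E\otimes_W\bp_+\lra E\otimes\Map(\Sigma_+,\Zp).
\]
The module $\bp_+$ is free over $W[I]$. In the weak case this is Lemma \ref{uniformizer}(a). In the tame case it follows from the normal basis theorem, as $W[I]$ is a product of copies of $W$. Let $\Omega\in E[I]^\times$ be the determinant of the isomorphism with respect to a $W[I]$-basis of $\bp_+$ and a $\Zp[I]$-basis of $\Map(\Sigma_+,\Zp)$. Put
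\[
\Omega(\chi)=\det(\Omega\mid V_\chi),\qquad z(\chi)=\Omega(\chi)/\tau'(\chi).
\]
Then $[\p,\iota,H_N]-\partial(\tau')=\partial(z)$. It suffices to find $y\in W[I]^\times$ with $z(\chi)=\det(y\mid V_\chi)$ for all $\chi\in\Irr(G)$.

Since $I$ and $G/I$ are cyclic, Clifford theory shows that each $\chi\in\Irr(G)$ restricts to the sum of one $G$-orbit in $\Irr(I)$, and that this orbit determines $\chi$ up to twist by a linear character of $G/I$. Hence \emph{$z(\chi)$ depends only on $\chi|_I$}.

Applying $\omega\in J$ to the values of $\iota(x)$, for $x\in\bN$, has the same effect as applying $\omega^{-1}$ on $H_N$. By \eqref{det ind}, the function $\Omega$ therefore satisfies (G3), as does $\tau'$. Thus
\begin{equation}\label{equivariant}
\omega(z(\chi))=z(\omega\chi)\qquad(\omega\in J).
\end{equation}

\emph{The tame case.} Put $e=|I|$. Choose a uniformizer $\pi$ of $N$ with $\pi^e\in L$, and let $\theta(g)=g\pi/\pi$ for $g\in I$. Let $\eta=\theta^j$ be any character of $I$, and put $\chi=\Ind_I^G\eta$. For $0\le i<d_N$ define $k_i\in\{1,\dots,e\}$ by $k_i\equiv p^ij\pmod e$. With $\mathfrak d_L$ the discriminant of $L/\Qp$, we claim that
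\begin{equation}\label{valuation}
v(\Omega(\chi))=\tfrac12v(\mathfrak d_L)+\sum_ik_i/e=v(\tau'(\chi)).
\end{equation}

Up to a unit, $\Omega(\chi)$ is the determinant of $\iota$ between the $\eta$-eigenspaces of $\bp$ and $\breve H_N$. Number the factors of $\bN$ so that $x\otimes1=1\otimes\varphi^i(x)$ in the $i$-th factor for $x\in\oo_{N_1}$. In that factor the eigenspace of $\bp$ is generated over $\breve\oo_L$ by $\pi^{k_i}$. The eigenspace of $\breve H_N$ is identified with $W^{[L:\Qp]}$ by evaluation at representatives of $\Sigma/I$. There are $[L:N_1]$ representatives for each factor, and $[L:N_1]\,v(\pi)=1/e$. This gives the first equality.

By transitivity of induction, $\tau(\chi)$ equals $\tau(\eta)$ formed for the extension $N/L$. For this extension $v(\tau(1))=\frac12v(\mathfrak d_L)$ by (G1). If $\eta=1$, then all $k_i=e$ and $v(\tau'(\chi)/\tau(\chi))=f\,|G/I|=d_N$, as required. If $\eta\ne1$, then $\tau'(\chi)/\tau(\chi)$ is a unit. By the formula for the tame symbol \cite[XIV, \S3]{Serre}, we have $\eta(\rec x)=x^{-j(p^{d_N}-1)/e}$ for Teichm\"uller units $x$ of $L$. Up to a root of unity, the sum in (G4) is the Gauss sum of this character of the residue field. By Stickelberger's theorem \cite[Prop.~6.13, Lemma 6.14]{Washington}, its valuation is the sum of the fractional parts of the $p^ij/e$, which is $\sum_ik_i/e$. This proves \eqref{valuation}.

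The function $z$ is constant on the irreducible constituents of $\Ind_I^G\eta$, so by \eqref{valuation} all its values are units. They lie in $W$ by \eqref{equivariant}, because $J$ fixes the characters of $I$. Define $y\in W[I]^\times=\prod_\eta W^\times$ by giving it the component $z(\chi)$ at one chosen $\eta$ in each orbit, where $\chi\in\Irr(G)$ lies above $\eta$, and the component $1$ elsewhere. This element has the required property.

\emph{The weak case.} Take $\pi$ as in Lemma \ref{uniformizer} as the basis in each of the $m$ chosen factors. Choose embeddings $\kappa_1,\dots,\kappa_m$, one for each factor, and take their characteristic functions as the second basis. With $\zeta=\chi(a)^{-1}$ we get
\[
\Omega(\chi)=\prod_{l=1}^m\ \sum_{k=0}^{p-1}\zeta^k\kappa_l(a^k\pi)
=\prod_{l=1}^m\ \sum_{j=0}^{p-1}b_j\,\kappa_l((a-1)^j\pi),
\]
where the $b_j$ are defined by
\[
\sum_jb_j(Y-1)^j=\sum_k(\zeta Y)^k=\prod_{1\ne\zeta'\in\mu_p}\bigl(\zeta(Y-1)+\zeta-\zeta'\bigr).
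\]
Thus $b_{p-1}=\zeta^{-1}$ and $v(b_j)\ge(p-1-j)/(p-1)$. Since $(a-1)^j\pi$ has valuation $(j+1)/p$, the term with $j=p-1$ has valuation $1$ and all other terms have larger valuation. Hence $\Omega(\chi)/q$ is a unit whose residue class is independent of $\chi$.

Next we show that $\tau'(\chi)/q$ is a root of unity of $p$-power order. For unramified $\chi$ we have $\tau'(\chi)=\tau'(1)=q$, because $K/\Qp$ is unramified. A ramified $\chi$ has conductor $p^2$, and we use the classical evaluation of Gauss sums of even conductor exponent. Put $\psi_K=\psi\circ\Tr_{K/\Qp}$. As $F=\rec(p)$, (G4) gives
\[
\tau'(\chi)=\sum_x\chi(\rec x)\,\psi_K(x/p^2)\sum_{w\in\oo_K/p}\chi(\rec(1+pw))\,\psi_K(xw/p),
\]
with $x$ running over the Teichm\"uller units of $K$. The map $w\mapsto\chi(\rec(1+pw))$ is a nontrivial additive character of $\oo_K/p$. So the inner sum is $q$ for exactly one $x$ and zero for the others. As $\rec x\in I$, the assertion follows.

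Consequently the $z(\chi)$ are units with a common residue class. Fix a ramified $\chi$. By \eqref{equivariant} we have $z(1)\in W$ and $z(\chi)\in W[\mu_p]$. The characters $1$ and $\chi$ identify $W[I]$ with the ring of pairs in $W\times W[\mu_p]$ having equal residue classes. So some $y\in W[I]^\times$ takes the values $z(1)$ and $z(\chi)$ at these two characters. Since $J$ permutes the nontrivial characters of $I$ transitively, \eqref{equivariant} shows that $y$ has the required value at every character.
\end{proof}

\section{Proof of the main results}\label{sec proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm tame} and \ref{thm weak}}]
Insert Propositions \ref{prop cris}, \ref{prop eps} and \ref{prop C} into \eqref{conj}. The terms $\partial[\Delta,\beta]$, $\delta$ and $rm\,\partial(t)$ cancel, leaving
\[
\tilde R_{N/K}=r\bigl([\p,\iota,H_N]-\partial(\tau')\bigr).
\]
This is zero by Proposition \ref{prop res}.
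\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm geom}}]
As $A$ is ordinary, Cartier duality gives $T_p\hat A=\Z_p^r(1)(\rhonr)$, where $\rhonr$ is dual to the $p$-adic Tate module of the reduction of the dual abelian variety. The eigenvalues of $u^{-1}$ are thus Weil numbers of absolute value $\sqrt p$. None of them is a root of unity, so (F) holds for every $N$; compare \cite[Cor.~4.38]{Mazur}. Theorems \ref{thm tame} and \ref{thm weak} now apply.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BenBer} D.~Benois and L.~Berger, \emph{Th\'eorie d'Iwasawa des repr\'esentations cristallines II}, Comment. Math. Helv. 83 (2008), 603--677.

\bibitem{BC1} W.~Bley and A.~Cobbe, \emph{Equivariant epsilon constant conjectures for weakly ramified extensions}, Math. Z. 283 (2016), 1217--1244.

\bibitem{BC2} W.~Bley and A.~Cobbe, \emph{The equivariant local $\epsilon$-constant conjecture for unramified twists of $\Zp(1)$}, Acta Arith. 178 (2017), 313--383.

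\bibitem{BC3} W.~Bley and A.~Cobbe, \emph{The epsilon constant conjecture for higher dimensional unramified twists of $\Z_p^r(1)$}, arXiv:2011.10375.

\bibitem{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.

\bibitem{Breuning} M.~Breuning, \emph{Equivariant local epsilon constants and \'etale cohomology}, J. London Math. Soc. 70 (2004), 289--306.

\bibitem{BrBu} M.~Breuning and D.~Burns, \emph{Additivity of Euler characteristics in relative algebraic $K$-groups}, Homology Homotopy Appl. 7 (2005), no.~3, 11--36.

\bibitem{Cobbe} A.~Cobbe, \emph{A representative of $R\Gamma(N,T)$ for higher dimensional twists of $\Z_p^r(1)$}, arXiv:1804.06132.

\bibitem{Froehlich} A.~Fr\"ohlich, \emph{Galois module structure of algebraic integers}, Springer, 1983.

\bibitem{IV} D.~Izychev and O.~Venjakob, \emph{Equivariant epsilon conjecture for $1$-dimensional Lubin--Tate groups}, J. Th\'eor. Nombres Bordeaux 28 (2016), 485--521.

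\bibitem{Martinet} J.~Martinet, \emph{Character theory and Artin $L$-functions}, Algebraic number fields (Durham, 1975), Academic Press, 1977, 1--87.

\bibitem{Mazur} B.~Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. 18 (1972), 183--266.

\bibitem{Nickel} A.~Nickel, \emph{An equivariant Iwasawa main conjecture for local fields}, arXiv:1803.05743.

\bibitem{PV} E.~J.~Pickett and S.~Vinatier, \emph{Self-dual integral normal bases and Galois module structure}, Compos. Math. 149 (2013), 1175--1202.

\bibitem{Serre} J.-P.~Serre, \emph{Local fields}, Springer, 1979.

\bibitem{Tate} J.~Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 3--26.

\bibitem{Washington} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}
\end{document}
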